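\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tr}{^{\top}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Equivalent Orbits in Quasi-Linear Time\\ for All Permutation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To exploit the symmetries of a SAT formula, one must recover the structure of a group from a list of generators. A central task is to decide which orbits are equivalent, that is, permuted in the same way. Anders, Schweitzer and Soos solve it in quasi-linear time, provided that every orbit comes with an invariant cycle. Such cycles need not exist.

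We remove this hypothesis. A Las Vegas algorithm classifies the orbits of any permutation group in expected time $\Oh(N\log^{11}N)$, where $N$ is the size of the sparse input. Deterministically, we compare two orbits in time $\Oh(N\log^2N)$ and classify all orbits in time $\Oh(N^{4/3}\log^2N)$, or in linear time if invariant cycles are given. In particular, simultaneous conjugacy in the symmetric group is decidable in strongly subquadratic time, which answers a question of Brodnik, Malni\v{c} and Po\v{z}ar.

The main tool turns arbitrary generators into expanding ones with a number of multiplications that does not depend on the order of the group. It also yields quasi-linear Monte Carlo tests for natural symmetric actions and for primitivity.
\end{abstract}

\section{Introduction}

Symmetry can force a SAT solver to refute many copies of the same partial assignment. Tools that prevent this first obtain generators of the symmetry group and then search the group for structure they can use. The best-known such structure is row interchangeability, for which short and complete symmetry breaking constraints exist~\cite{BreakID}.

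Anders, Schweitzer and Soos~\cite{ASS} proposed to measure this analysis against the sparse encoding size of its input. They reduced the detection of elementary row interchangeability to two problems: finding the orbits on which the group induces the full symmetric group, and finding the \emph{equivalent} orbits. Their algorithm for the second problem~\cite[Theorem~10]{ASS} takes quasi-linear time, but needs an invariant ``unique cycle'' in each orbit. For symmetric orbits they obtain such cycles from random group elements, whose cost is left as a parameter. Their algorithm for the first problem depends on the same parameter.

These are real restrictions. The known rigorous methods for generating random elements become expensive when the group is large, as symmetry groups of formulas often are. Moreover, a noncyclic group acting regularly on an orbit has no invariant cycle there at all. Without the cycles, the problem contains simultaneous conjugacy in the symmetric group. For that problem, even an $\Oh(n^{2-\varepsilon})$ algorithm for two pairs of permutations of degree~$n$ was posed as an open question~\cite{BMP22}.

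\head{Contributions.}
We solve both problems in quasi-linear time from the generators alone. Let $S$ generate a group $\Gamma$ on $n$ points, let $\enc(S)$ be the total size of the supports of the generators, and put $N=n+\enc(S)$. We give the following algorithms.

\begin{enumerate}
\item[\textbf{A1}] An algorithm that computes $\Oh(\log^5n)$ elements of $\Gamma$ whose Schreier graph is, with high probability, an expander on every orbit of $k$-tuples, for any fixed $k$. It takes time $\Oh(\enc(S)\log n+n\log^{11}n)$ (Section~\ref{sec:expand}).
\item[\textbf{A2}] A Las Vegas algorithm that computes all classes of equivalent orbits, with the matchings between them, in the same expected time (Section~\ref{sec:equiv}). This is our main result. It assumes nothing about the group or its generators.
\item[\textbf{A3}] Deterministic algorithms that compare two orbits in time $\Oh(\enc(S)\log n+n\log^2n)$ and classify all orbits in time $\Oh(N^{4/3}\log^2N)$. Under the hypothesis of~\cite{ASS}, the classification takes time $\Oh(N)$ (Section~\ref{sec:det}).
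\item[\textbf{A4}] Monte Carlo algorithms, with the runtime of (A1), that find all orbits with a natural symmetric action and that test primitivity (Section~\ref{sec:sym}).
\end{enumerate}

We do not obtain a \emph{deterministic} quasi-linear classification of arbitrarily many orbits, and we reach linear time only when invariant cycles are given.

\section{Preliminaries and Related Work}

\noindent\textbf{Permutation Groups.}
Permutations act on the right, so $x^{gh}=(x^g)^h$. For $\Gamma\le\Sym(\Omega)$ we write $x^\Gamma$ for the orbit and $\Gamma_x$ for the stabilizer of $x$. An \emph{equivalence} between orbits $\Delta,\Delta'$ is a bijection $b\colon\Delta\to\Delta'$ with $b(x^g)=b(x)^g$ for all $x\in\Delta$ and $g\in\Gamma$. An equivalence with $b(x)=x'$ exists if and only if $\Gamma_x=\Gamma_{x'}$. An orbit $\Delta$ has a \emph{natural symmetric action} if $\Gamma$ induces $\Sym(\Delta)$ on it.

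Suppose we are given, for each orbit $\Delta$ with $|\Delta|>1$, a directed cycle $C_\Delta$ through some of its points. We call these cycles \emph{invariant} if every equivalence $\Delta\to\Delta'$ maps $C_\Delta$ onto $C_{\Delta'}$. The unique cycles assumed in~\cite{ASS} have this property.

\head{Simultaneous Conjugacy.}
Given tuples $(a_1,\dots,a_d)$ and $(b_1,\dots,b_d)$ of permutations of degree $n$, the task is to find $\tau$ with $\tau^{-1}a_i\tau=b_i$ for all $i$. The classical bound is $\Oh(dn^2)$~\cite{Fontet,Hoffmann}. Brodnik, Malni\v{c} and Po\v{z}ar obtained $\Oh(n^2\log d/\log n+dn\log n)$ for transitive tuples and $\Oh(dn)$ when one of the permutations is an $n$-cycle. They also refuted an earlier claimed $\Oh(dn\log(dn))$ algorithm~\cite{BMP21}. For general tuples and fixed $d$ they obtained $o(n^2)$~\cite{BMP22}. Nearly linear algorithms for equivalence of orbits are known for small-base groups~\cite[Section~6.1.2]{Seress}. Po\v{z}ar~\cite{Pozar} gives bounds in terms of the depth of a Schreier tree, which are nearly linear for two orbits if the base is small or uniform random elements are supplied.

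\head{Random Elements and Expansion.}
A logarithmic number of uniform random elements gives an expanding Cayley or Schreier graph~\cite{AR,Sabatini}. The generation methods of Babai~\cite{Babai} and Dixon~\cite{Dixon} use a number of multiplications polynomial in $\log|\Gamma|$, and $\log|\Gamma|$ can be of order $n\log n$. The size bounds for the Schreier graph sparsifiers of Hsieh et al.~\cite{HLMPZ} also depend on $\log|\Gamma|$; see also~\cite{BKLM}. For primitivity, Beals~\cite{Beals} recently extended the deterministic nearly linear algorithms beyond small-base groups, with Atkinson's quadratic bound~\cite{Atkinson} remaining in the worst case.

\head{Tools.}
We write $\log$ for the binary logarithm, $\|\cdot\|$ for the Euclidean and operator norms, and $\preceq$ for the positive semidefinite order. In a multigraph, $\vol(W)$ is the sum of the degrees of the vertices in $W$.

\begin{fact}[Cheeger's inequality, see~{\cite[Chapter~2]{Chung}}]\label{fact:cheeger}
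Let $Q$ be a connected loopless multigraph in which every vertex set $W$ of at most half the total volume is left by at least $\phi\vol(W)$ edges. Let $f$ be a real function on its vertices, with degree-weighted mean $f_Q$. Then
$\sum_x\deg_Q(x)(f(x)-f_Q)^2\le 2\phi^{-2}\sum_{xy\in E(Q)}(f(x)-f(y))^2$.
\end{fact}

\begin{fact}[Matrix Freedman inequality~{\cite[Corollary~1.3]{TroppF}}]\label{fact:freedman}
Let $W_1,W_2,\dots$ be a finite martingale difference sequence of $p\times q$ matrices with $\|W_i\|\le\beta$. Suppose that $\sum_i\E_{i-1}[W_iW_i\tr]\preceq\sigma^2I$ and $\sum_i\E_{i-1}[W_i\tr W_i]\preceq\sigma^2I$ always hold. Then
\[
\Pr\Big[\big\|\textstyle\sum_iW_i\big\|\ge t\Big]\le(p+q)\exp\Big(-\dfrac{t^2/2}{\sigma^2+\beta t/3}\Big).
\]
\end{fact}

\begin{fact}[Matrix Chernoff bound~{\cite[Theorem~1.1]{TroppC}}]\label{fact:chernoff}
Let $Y_j$ be finitely many independent $p\times p$ matrices with $0\preceq Y_j\preceq\beta I$ and $\sum_j\E Y_j\succeq\mu I$. Then $\sum_jY_j\succeq(\mu/2)I$ with probability at least $1-pe^{-\mu/(8\beta)}$.
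\end{fact}

\section{Computational Setting}\label{sec:setting}

\noindent\textbf{Input and Runtime.}
The input is a list $S=(s_1,\dots,s_p)$ of non-identity permutations in cycle notation, generating $\Gamma\le\Sym(\Omega)$. We put $n=|\Omega|$, $\enc(S)=\sum_i|\supp(s_i)|$ and $N=n+\enc(S)$. We use a RAM with words of $\Theta(\log N)$ bits that can draw uniform integers from a given range. Lists of strings over an alphabet of size $\Oh(N)$ can be sorted in time linear in $N$ and their total length~\cite{AHU}.

In~\cite{ASS} the input also contains a graph with automorphism group $\Gamma$. We never use that graph. Thus our linear and quasi-linear bounds are instance-linear and instance-quasi-linear in the sense of~\cite{ASS}.

\head{Output.}
A \emph{classification} consists of the partition of the orbits into equivalence classes and a numbering of the points of every orbit. Within a class, matching points with equal numbers must give an equivalence. An equivalence between two given equivalent orbits can then be read off in time linear in their size.

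It suffices to find a forest on the orbits whose trees are the classes and whose edges carry equivalences, since a numbering can be propagated along each tree in total time $\Oh(n)$. The fixed points of $\Gamma$ form one class, and we set them aside.

\head{Labeled Graphs.}
A \emph{labeled graph} is a strongly connected directed multigraph with at least one arc, loops allowed, in which distinct arcs with the same label have distinct tails and distinct heads. Isomorphisms preserve labels. For an orbit $\Delta$, let $X_\Delta$ have an arc from $x$ to $x^{s_i}$ with label $i$ for each $x\in\Delta\cap\supp(s_i)$. The equivalences $\Delta\to\Delta'$ are exactly the isomorphisms $X_\Delta\to X_{\Delta'}$. These graphs have $\enc(S)$ arcs in total, and we can build them, with outgoing arcs sorted by label, in time $\Oh(N)$.

Run breadth-first search from a vertex $x$ of a labeled graph with $m$ arcs. Scan outgoing arcs in label order, number the vertices as they are discovered, and record each scanned arc as a triple (tail, label, head). We call the resulting list the \emph{code} of $x$. It is computed in time $\Oh(m)$. Two vertices have the same code if and only if an isomorphism between their graphs maps one to the other, and the two numberings then give this isomorphism.

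\section{Expanding Generators}\label{sec:expand}

Our goal is a short list of group elements whose random walk mixes quickly. We repeatedly replace a list by equally many random words in its entries. Taking words raises the spectral gap, and taking only few of them keeps the list short. Alternating powering with degree reduction is a familiar strategy~\cite{Reingold,RV}. The difficulty here is that all edges contributed by one word are correlated.

Throughout this section, $\Gamma$ acts on a set $V$ with $|V|\le M$. The algorithm knows $M$ but never constructs $V$. We use the parameters
\[
\Lambda=3\log M,\quad \kappa=32\log^2(2M^2),\quad \tau=24\log M,\quad \rho=8\tau^2\kappa,
\]
\[
\ell=\lceil192\rho\ln M\rceil,\quad D=4\ell,\quad r=\lceil16\ln(2M)\rceil .
\]
So $D=\Oh(\log^5M)$. We assume that $M\ge M_0$, an absolute constant large enough to ensure $D\le M$.

\subsection{Preserving Orbits}

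We first reduce the number of generators. The method is standard~\cite{BCFLS,Seress}.

\begin{lemma}\label{lem:merge}
Let $g$ be a random element of $\Gamma$, with any distribution. Suppose that $\Pr[O^g\ne O]\ge1/4$ for every nonempty set $O$ that is contained in an orbit of $\Gamma$ on $V$ and has at most half its size. Then, with probability at least $1-M^{-2}$, $\lceil24\ln M\rceil$ independent copies of $g$ generate a subgroup with the same orbits on $V$ as $\Gamma$.
\end{lemma}
\begin{proof}
Add the elements one at a time. Let $\Phi$ be the number of orbits of the current subgroup minus the number of orbits of $\Gamma$. At least $\Phi$ current orbits satisfy the condition on $O$, and the next element merges each of them with another orbit with probability at least $1/4$. If $b$ orbits take part in merges, then $\Phi$ drops by at least $b/2$. Hence each step multiplies $\E\Phi$ by at most $7/8$, and in the end $\E\Phi\le Me^{-3\ln M}=M^{-2}$.
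\end{proof}

A \emph{random subproduct} $s_1^{e_1}\cdots s_p^{e_p}$, with independent uniform bits $e_i$, satisfies the hypothesis. Indeed, let $s_i$ be the last generator that does not stabilize $O$. Once the other bits are fixed, at most one value of $e_i$ makes the product stabilize $O$. A subproduct is computed from right to left in time $\Oh(N)$, because left multiplication by $s_i$ changes only the images of the points in $\supp(s_i)$.

\subsection{A Single Random Word}

For $g\in\Gamma$ define the orthogonal matrix $P_g$ on $\mathbb{R}^V$ by $(P_gf)(x)=f(x^g)$. Then $P_gP_h=P_{gh}$. Put
\[
L_g=\tfrac12(I-P_g)\tr(I-P_g)=I-\tfrac12(P_g+P_g\tr),\qquad\text{so that}\quad 0\preceq L_g\preceq2I .
\]
Let $T=(t_1,\dots,t_\ell)$ be a list of elements of $\Gamma$. Its \emph{alphabet} $A(T)$ consists of $D$ letters: the $t_i$, their inverses, and $2\ell$ copies of the identity. We regard letters as distinct even if they are equal as group elements. The involution $a\mapsto\bar a$ exchanges $t_i$ with $t_i^{-1}$ and fixes the identity letters. With $a$ a uniform letter, put
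\[
L_T=I-\E P_a=\frac1{2\ell}\sum_{i=1}^\ell L_{t_i},\qquad\text{so that}\quad 0\preceq L_T\preceq I.
\]
The \emph{Schreier graph} of $T$ has an edge joining $x$ and $x^{t_i}$ for every pair $(x,i)$ with $x^{t_i}\ne x$. It has at most $M^2$ edges, and
\begin{equation}\label{eq:form}
f\tr L_Tf=\frac1D\sum_{\text{edges }xy}(f(x)-f(y))^2 .
\end{equation}
A letter $a$ that moves $x$ traverses an edge $e(x,a)$. This gives a bijection between the letters moving $x$ and the edges at $x$, and $e(x^a,\bar a)=e(x,a)$.

The analysis uses a standard expander decomposition~\cite{KVV}. The algorithm does not compute it.

\begin{lemma}\label{lem:pieces}
The edges of the Schreier graph can be partitioned into connected subgraphs, called \emph{pieces}, such that every vertex lies in at most $\Lambda$ pieces, and every piece $Q$ and every $f$ satisfy
\[
\sum_{x\in V(Q)}\deg_Q(x)(f(x)-f_Q)^2\le\kappa\sum_{xy\in E(Q)}(f(x)-f(y))^2 .
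\]
\end{lemma}
\begin{proof}
Let $\phi=1/(4\log(2M^2))$. Suppose a component of the current graph contains a set $W$ of at most half its volume that is left by fewer than $\phi\vol(W)$ edges. Delete these edges and charge $\phi$ to each edge end at $W$. Repeat as long as possible. Whenever an edge end is charged, the volume of its component at least halves, so it is charged at most $\log(2M^2)$ times. Therefore at most half of the edges are deleted.

The remaining components with at least one edge become pieces. They are vertex-disjoint, and they satisfy the inequality by Fact~\ref{fact:cheeger}. Now repeat the construction on the deleted edges. After at most $1+2\log M\le\Lambda$ rounds no edges remain.
\end{proof}

The next lemma is the key estimate. The triangle inequality would give it with $\rho$ replaced by $D^{\Oh(1)}$. We need a factor that is independent of the length of the list. To obtain it, we split the walk into a forward and a backward martingale, an idea due to Lyons and Zheng~\cite{LZ} (see also~\cite{NPSS}).

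\begin{lemma}\label{lem:word}
Let $h=a_1\cdots a_D$ be a product of $D$ independent uniform letters of $A(T)$. Then $L_h\preceq\rho DL_T$ with probability at least $1-M^{-5}$.
\end{lemma}
\begin{proof}
Let $\mathcal{P}$ be the set of pairs $(x,Q)$ with $Q$ a piece containing the vertex $x$. Put $w(x,Q)=\deg_Q(x)/D$, which is the probability that a uniform letter leaves $x$ along an edge of $Q$. Define $Z\colon\mathbb{R}^V\to\mathbb{R}^{\mathcal{P}}$ by
\[
(Zf)(x,Q)=\sqrt{w(x,Q)}\,(f(x)-f_Q).
\]
By Lemma~\ref{lem:pieces} and~\eqref{eq:form},
\begin{equation}\label{eq:Z}
Z\tr Z\preceq\kappa L_T .
\end{equation}
For a letter $a$ define $R_a\colon\mathbb{R}^{\mathcal{P}}\to\mathbb{R}^V$ by
\[
(R_au)(x)=\begin{cases}u(x,Q)/\sqrt{w(x,Q)}&\text{if $x^a\ne x$ and $e(x,a)$ lies in $Q$,}\\0&\text{if $x^a=x$.}\end{cases}
\]
If $e(x,a)$ lies in $Q$, then $(R_aZf)(x)=f(x)-f_Q$ and $(P_aR_{\bar a}Zf)(x)=f(x^a)-f_Q$. If $x^a=x$, both values are zero. Hence
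\begin{equation}\label{eq:step}
I-P_a=(R_a-P_aR_{\bar a})Z .
\end{equation}

Each row and each column of $R_a$ has at most one nonzero entry, so $R_a\tr R_a$ and $R_aR_a\tr$ are diagonal. The entry of $R_a\tr R_a$ at $(x,Q)$ is $1/w(x,Q)$ with probability $w(x,Q)$ and zero otherwise. The entry of $R_aR_a\tr$ at $x$ has expectation equal to the number of pieces containing $x$. Thus
\[
\|R_a\|\le\sqrt D,\qquad \E[R_a\tr R_a]=I,\qquad \E[R_aR_a\tr]\preceq\Lambda I .
\]
Put $R=\E R_a$ and $B_a=R_a-R$. We have $\E B_a=0$ and $\E[B_a\tr B_a]=I-R\tr R$. It follows that
\begin{equation}\label{eq:moments}
\|R\|\le1,\qquad\|B_a\|\le2\sqrt D,\qquad\E[B_a\tr B_a]\preceq I,\qquad\E[B_aB_a\tr]\preceq\Lambda I .
\end{equation}

Write $h_i=a_1\cdots a_i$, with $h_0=1$, and define
\[
W=\sum_{i=1}^DP_{a_1\cdots a_{i-1}}B_{a_i},\qquad W'=\sum_{i=1}^DP_{\bar a_D\cdots\bar a_{i+1}}B_{\bar a_i}.
\]
Note that $P_hP_{\bar a_D\cdots\bar a_{i+1}}=P_{h_i}$. Telescoping twice and using~\eqref{eq:step}, we obtain
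\begin{align}
I-P_h&=\sum_iP_{h_{i-1}}(I-P_{a_i})=\sum_i\big(P_{h_{i-1}}R_{a_i}-P_{h_i}R_{\bar a_i}\big)Z\notag\\
&=\big(W-P_hW'+(I-P_h)R\big)Z .\label{eq:split}
\end{align}

The summands of $W$ form a martingale difference sequence. The matrices $P_{h_{i-1}}$ are orthogonal, so by~\eqref{eq:moments} Fact~\ref{fact:freedman} applies with $\beta=2\sqrt D$ and $\sigma^2=D\Lambda$. Since $|V|+|\mathcal{P}|\le M^2$,
\[
\Pr\big[\|W\|\ge\tau\sqrt D\big]\le M^2\exp\Big(-\frac{\tau^2/2}{\Lambda+2\tau/3}\Big)\le M^{-13}.
\]
The word $\bar a_D\cdots\bar a_1$ has the same distribution as $a_1\cdots a_D$, so the same bound holds for $W'$. With probability at least $1-M^{-5}$, the bracket in~\eqref{eq:split} therefore has norm at most $2\tau\sqrt D+2\le4\tau\sqrt D$. In that case~\eqref{eq:Z} gives $L_h\preceq8\tau^2\kappa DL_T$.
\end{proof}

\subsection{Doubling the Spectral Gap}

Let $U\subseteq\mathbb{R}^V$ be the space of functions that sum to zero on every orbit of $\Gamma$. It is invariant under every $P_g$. We may assume $U\ne0$, since otherwise $\Gamma$ acts trivially. Let $\gap(T)$ be the least eigenvalue of $L_T$ on $U$.

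\begin{lemma}\label{lem:double}
Suppose $\gap(T)\ge M^{-3}$. Let $T'$ consist of $\ell$ independent copies of the word $h$ of Lemma~\ref{lem:word}. Then $\gap(T')\ge\min\{2\gap(T),1/16\}$ with probability at least $1-M^{-2}$.
\end{lemma}
\begin{proof}
We restrict all matrices to $U$. Put $K=\E L_h=I-(I-L_T)^D$. An eigenvalue $\delta\in[0,1]$ of $L_T$ corresponds to the eigenvalue
\begin{equation}\label{eq:eig}
1-(1-\delta)^D\ge\max\big\{\delta,\ \tfrac12\min\{D\delta,1\}\big\}
\end{equation}
of $K$. In particular $K\succeq M^{-3}I$.

Call $h$ \emph{good} if $L_h\preceq\rho DL_T$. Given $f$, write $f=f_1+f_2$, where $f_1$ is its component in the eigenspaces of $L_T$ with $\delta\le1/D$. For good $h$, \eqref{eq:eig} yields
\[
f\tr L_hf\le2f_1\tr L_hf_1+2f_2\tr L_hf_2\le2\rho Df_1\tr L_Tf_1+4\|f_2\|^2\le4\rho f_1\tr Kf_1+8f_2\tr Kf_2\le4\rho f\tr Kf .
\]
Let $Y=K^{-1/2}L_hK^{-1/2}$ if $h$ is good, and $Y=0$ otherwise. Then $0\preceq Y\preceq4\rho I$. By Lemma~\ref{lem:word} and $L_h\preceq2I$, we also have $\E Y\succeq I-2M^{-5}K^{-1}\succeq\frac12I$.

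By Fact~\ref{fact:chernoff}, the $\ell$ copies of $Y$ have sum at least $(\ell/4)I$, except with probability $Me^{-\ell/(64\rho)}\le M^{-2}$. In that case $L_{T'}\succeq K/8$. By~\eqref{eq:eig} we get $\gap(T')\ge\frac1{16}\min\{D\gap(T),1\}$, and $D\ge32$.
\end{proof}

\begin{algorithm}[t]
\caption{Compute expanding generators.}\label{alg:expand}
\KwIn{generators $S$, integer $M\ge M_0$}
\KwOut{a list of $D$ elements of $\Gamma$}
$T:=\lceil24\ln M\rceil$ random subproducts of $S$, padded to length $\ell$ with identities\;
\For{$\lceil3\log M\rceil$ rounds}{
$T:=\ell$ independent products of $D$ uniform letters of $A(T)$\;
}
\Return{$A(T)$}\;
\end{algorithm}

We say that a list $A$ \emph{mixes} on $V$ if the product $g$ of $r$ independent uniform entries of $A$ satisfies
\[
\Pr[v^g=w]\ge\frac1{2|v^\Gamma|}\qquad\text{for all $v\in V$ and $w\in v^\Gamma$.}
\]

\emph{Correctness of Algorithm~\ref{alg:expand}.}
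By Lemma~\ref{lem:merge}, with probability at least $1-M^{-2}$ the components of the initial Schreier graph are the orbits of $\Gamma$. Assume this, and let $f\in U$ be a unit vector. Some $x$ has $|f(x)|\ge M^{-1/2}$, and some $y$ in the orbit of $x$ has $f(x)f(y)\le0$. Apply the Cauchy--Schwarz inequality along a path from $x$ to $y$. With~\eqref{eq:form}, this gives $f\tr L_Tf\ge1/(DM^2)\ge M^{-3}$.

By Lemma~\ref{lem:double}, the final list has gap at least $1/16$, except with total probability $(\lceil3\log M\rceil+1)M^{-2}\le1/M$. The $(v,w)$ entry of $(I-L_T)^r$ is then within $(15/16)^r\le1/(2M)$ of $1/|v^\Gamma|$ for all $w\in v^\Gamma$. So $A(T)$ mixes on $V$.

\emph{Runtime of Algorithm~\ref{alg:expand}.}
The subproducts take time $\Oh(N\log M)$. The rounds use $\Oh(\ell D\log M)=\Oh(\log^{11}M)$ multiplications and inversions in $\Sym(\Omega)$, each taking time $\Oh(n)$. We have proved the following.

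\begin{theorem}\label{thm:expand}
Given $S$ and $M\ge M_0$, Algorithm~\ref{alg:expand} computes a list $A=A(T)$ of $\Oh(\log^5M)$ elements of $\Gamma$ in time $\Oh(\enc(S)\log M+n\log^{11}M)$. For each action of $\Gamma$ on a set $V$ with $|V|\le M$, with probability at least $1-1/M$ we have $\gap(T)\ge1/16$ and $A$ mixes on $V$.
\end{theorem}

\section{Equivalent Orbits}\label{sec:equiv}

We attach a fingerprint to every ordered pair of points in the same orbit. There are too many pairs to compute all fingerprints. However, one row and one column per orbit suffice, because under an equivalence a row of one orbit always meets a column of the other.

\head{Fingerprints.}
Let $A$ be the output of Algorithm~\ref{alg:expand} for $M=\max\{M_0,n^2\}$. From now on the $P_a$ are the permutation matrices on $\Omega$. Take a variable $z_{i,a}$ for every $i\le r$ and every letter $a$, and put
\[
F=F_1F_2\cdots F_r,\qquad F_i=\sum_{a\in A}z_{i,a}P_a .
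\]
The entry $F(x,y)$ is the sum of the monomials $z_{1,a_1}\cdots z_{r,a_r}$ over all words $a_1\cdots a_r$ that map $x$ to $y$. Distinct words have distinct monomials.

\begin{lemma}\label{lem:finger}
Let $\Delta,\Delta'$ be orbits, $x,y\in\Delta$ and $x',y'\in\Delta'$.
\begin{enumerate}
\item If an equivalence maps $x$ to $x'$ and $y$ to $y'$, then $F(x,y)=F(x',y')$.
\item If $A$ mixes on $\Omega^2$ and $F(x,y)=F(x',y')$ as polynomials, then an equivalence maps $x$ to $x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, the same words map $x$ to $y$ and $x'$ to $y'$.

In the second case, let $g\in\Gamma$. Since $A$ mixes on $\Omega^2$, some word $u$ of length $r$ satisfies $(x,x')^u=(x,x')^g$. Comparing the coefficients of its monomial, we find that $x^g=y$ if and only if $x'^g=y'$. The elements mapping $x$ to $y$ form a right coset of $\Gamma_x$. We have shown that this set is also a right coset of $\Gamma_{x'}$. Hence $\Gamma_x=\Gamma_{x'}$.
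\end{proof}

\begin{algorithm}[t]
\caption{Classify the orbits.}\label{alg:classify}
\KwIn{generators $S$}
\KwOut{a classification of the orbits of $\langle S\rangle$}
compute $A$ with Algorithm~\ref{alg:expand}, for $M=\max\{M_0,n^2\}$\;
draw the $z_{i,a}$ independently and uniformly from $\{1,\dots,8rn^2\}$\;
choose a point $x_\Delta$ in each orbit $\Delta$\;
evaluate $F(x_\Delta,y)$ and $F(y,x_\Delta)$ for all orbits $\Delta$ and all $y\in\Delta$\;
sort these entries by value\;
\ForEach{two consecutive entries $F(x,y),F(x',y')$ of equal value}{
link the orbits of $x$ and $x'$, and store $(x,x')$ with the link\;
}
compute a spanning forest of the links\;
\ForEach{link $(x,x')$ of the forest}{
\lIf{$x$ and $x'$ have different codes}{restart}
}
\Return{the classification given by the forest}\;
\end{algorithm}

\emph{Correctness of Algorithm~\ref{alg:classify}.}
Suppose the algorithm returns. Orbits in the same tree are equivalent, since every link of the forest has been verified. Conversely, let $b\colon\Delta\to\Delta'$ be an equivalence. By Lemma~\ref{lem:finger}(1),
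\[
F\big(x_\Delta,\,b^{-1}(x_{\Delta'})\big)=F\big(b(x_\Delta),\,x_{\Delta'}\big).
\]
Both entries are evaluated, so $\Delta$ and $\Delta'$ lie in the same tree. This holds for every outcome of the random choices. Thus the output is always correct.

\emph{Runtime of Algorithm~\ref{alg:classify}.}
There are at most $2n$ entries, each a polynomial of degree $r$. By the Schwartz--Zippel lemma~\cite{Schwartz}, the probability that two distinct polynomials among them take the same value is at most $2n^2\cdot r/(8rn^2)=1/4$. The list $A$ fails to mix on $\Omega^2$ with probability at most $1/M\le1/4$. If neither event occurs, then all links pass the test, by Lemma~\ref{lem:finger}(2). So the expected number of attempts is at most two.

Let $u$ be the indicator vector of the points $x_\Delta$. Since $F$ is block diagonal with respect to the orbits, the required entries are those of $u\tr F$ and $Fu$. We apply the factors $F_i$ one at a time. This takes $\Oh(rDn)$ additions and multiplications by a value $z_{i,a}$. All numbers are at most $(8rn^2D)^r$ and so occupy $\Oh(\log n)$ words. The evaluation therefore takes time $\Oh(n\log^7n)$, and the sorting takes time $\Oh(n\log^2n)$.

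To verify a link, we first compare the numbers of arcs of the two graphs, and compute the codes only if these agree. We root the forest and charge each link to its child. The verification then takes total time $\Oh(N)$. Together with Theorem~\ref{thm:expand}, this proves our main result.

\begin{theorem}\label{thm:main}
There is a Las Vegas algorithm that, given any generating set $S$ of any permutation group of degree $n$, computes a classification of its orbits in expected time
\[
\Oh(\enc(S)\log n+n\log^{11}n).
\]
Afterwards, an equivalence between any two equivalent orbits $\Delta,\Delta'$ is available in time $\Oh(|\Delta|)$.
\end{theorem}

\section{Equivalent Orbits without Randomness}\label{sec:det}

We now turn to deterministic algorithms. The basic step contracts a labeled graph onto a subset of its vertices without losing information.

\subsection{Contraction}

\begin{lemma}\label{lem:contract}
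Let $X_1,\dots,X_k$ be labeled graphs with $m$ arcs in total and labels in $\{1,\dots,\Oh(m)\}$. Let $C_i\subseteq V(X_i)$ be nonempty sets. In time $\Oh(m)$ we can compute labeled graphs $Y_i$ with vertex set $C_i$, as many arcs as $X_i$, and labels in $\{1,\dots,m\}$, with the following property. The isomorphisms $Y_i\to Y_j$ are exactly the restrictions of the isomorphisms $X_i\to X_j$ that map $C_i$ onto $C_j$.
\end{lemma}
\begin{proof}
We partition the vertices of the disjoint union into cells, starting with the cell $U_0=\bigcup_iC_i$. Cells are processed in order of creation. To process a cell, bucket the arcs with tail in the cell by label. For each label in turn, the heads of these arcs that do not yet lie in a cell form a new cell, if there are any. The tail of such an arc is the \emph{parent} of its head. Every vertex is reached, and the total time is $\Oh(m)$.

Let $\alpha(x)$ be the index of the cell of $x$, and let $c(x)\in U_0$ be the vertex reached from $x$ by following parents. Distinct vertices of a cell have distinct parents, all in one cell. By induction, $x$ is therefore determined by the pair $(c(x),\alpha(x))$. Also by induction over the cells, an isomorphism $X_i\to X_j$ that maps $C_i$ onto $C_j$ preserves $\alpha$ and commutes with $c$.

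Replace every arc from $x$ to $y$ with label $a$ by an arc from $c(x)$ to $c(y)$ with label $(\alpha(x),a,\alpha(y))$. Rename these triples by radix sort. The new label and either new endpoint determine the original arc, so we obtain labeled graphs $Y_i$. Every isomorphism $X_i\to X_j$ that maps $C_i$ onto $C_j$ restricts to an isomorphism $Y_i\to Y_j$.

Conversely, let $\psi\colon Y_i\to Y_j$ be an isomorphism and $x\in V(X_i)$. Take an arc leaving $x$ and consider the image under $\psi$ of its replacement. This shows that $X_j$ has a vertex $x'$ with $c(x')=\psi(c(x))$ and $\alpha(x')=\alpha(x)$. The map $x\mapsto x'$ extends $\psi$ and preserves labeled arcs. The same construction applied to $\psi^{-1}$ gives its inverse.
\end{proof}

\subsection{Comparing Two Orbits}

Brodnik, Malni\v{c} and Po\v{z}ar~\cite{BMP21} halve a set of candidate vertices using the fixed points of a word. Their bottleneck is that this word can be long. We find a short one with the cubes of Babai and Szemer\'edi~\cite{BS}, which were used for shallow Schreier trees in~\cite{BCFS}. A cube with more than $n$ elements already provides the word we need, so we can stop there, however large the group is. Beals~\cite{Beals} uses a related alternative between a transversal and elements of a stabilizer.

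\begin{lemma}\label{lem:pair}
Let $X,X'$ be labeled graphs, each with $n\ge2$ vertices and $m$ arcs, and with labels in $\{1,\dots,\Oh(m)\}$. In time $\Oh(m\log n+n\log^2n)$ we can find an isomorphism $X\to X'$ or determine that none exists.
\end{lemma}
\begin{proof}
We show that in time $\Oh(m+n\log^2n)$ we can either solve the problem or find sets $\emptyset\ne C\subsetneq V(X)$ and $C'\subseteq V(X')$ such that every isomorphism maps $C$ onto $C'$.

This suffices. We reject if $|C|\ne|C'|$. Otherwise, after taking complements if necessary, we have $|C|\le n/2$. We apply Lemma~\ref{lem:contract} and recurse. Graphs with one vertex are compared by their sets of labels. An isomorphism found at any level gives a pair of corresponding vertices of the original graphs, and their codes give the full isomorphism. Summing over the levels yields the stated time.

If some label occurs a different number of times in $X$ and $X'$, we reject. If some label occurs at least once but fewer than $n$ times, we let $C$ and $C'$ be the tails of its arcs. Otherwise every label that occurs acts as a permutation on both graphs, and so does every word in the labels and their inverses. An isomorphism maps the fixed points of a word in $X$ onto its fixed points in $X'$. It is therefore enough to find a word that fixes some but not all vertices of $X$.

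Fix $x\in V(X)$. We construct words $g_1,g_2,\dots$, storing each by its permutations on both graphs. Let
\[
K_j=\{g_1^{e_1}\cdots g_j^{e_j}\mid e_i\in\{0,1\}\}\subseteq\Sym(V(X)),\qquad O_j=x^{K_j^{-1}K_j},
\]
with $K_0=\{1\}$. We maintain $|K_j|=2^j$. By applying the $2j$ optional factors one after another, we compute $O_j$ in time $\Oh((j+1)n)$. At the same time we obtain, for each $y\in O_j$, a product $u_y$ of at most $2j$ factors $g_i^{\pm1}$ with $x^{u_y}=y$. There are three cases.

\emph{Case 1: $2^j>n$.} We list the images of $x$ under $K_j$ and find distinct $c,c'\in K_j$ with $x^c=x^{c'}$. The word $cc'^{-1}$ fixes $x$ and is not the identity on $X$, as required.

\emph{Case 2: $2^j\le n$ and $O_j=V(X)$.} Choose any $x'\in V(X')$ and put $\varphi(y)=x'^{u_y}$. Suppose $\varphi(y^s)=\varphi(y)^s$ for all vertices $y$ and labels $s$. Then $\varphi$ is surjective, because $X'$ is strongly connected, and so it is an isomorphism. Otherwise some word $u_y\,s\,u_{y^s}^{-1}$ fixes $x$ and moves $x'$. If it is the identity on $X$, we reject. If not, it is the required word.

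\emph{Case 3: $2^j\le n$ and $O_j\ne V(X)$.} Some $y\in O_j$ and some label $s$ satisfy $y^s\notin O_j$. Put $g_{j+1}=u_ys$. Then $g_{j+1}\notin K_j^{-1}K_j$, so $K_j$ and $K_jg_{j+1}$ are disjoint, and $|K_{j+1}|=2^{j+1}$. We continue with $j+1$.

There are $\Oh(\log n)$ steps, and each evaluates one word of $\Oh(\log n)$ stored factors in time $\Oh(n\log n)$. The sets $O_j$ increase, so an arc found to lie inside one of them is never inspected again. All searches in Case~3 thus take total time $\Oh(m+n\log n)$. Case~2 occurs at most once and takes time $\Oh(m+n\log n)$.
\end{proof}

\subsection{Classifying All Orbits}

Pairwise comparison is too slow when there are many orbits. For small orbits we use a hitting set for neighborhoods, a device known from shortest path algorithms~\cite{ACIM}.

\begin{lemma}\label{lem:roots}
Given a labeled graph $X$ with $m\ge2$ arcs, we can compute in time $\Oh(m^{3/2}\log m)$ the codes of a set of $\Oh(\sqrt m\log m)$ vertices. The sets computed for two isomorphic graphs always share a code.
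\end{lemma}
\begin{proof}
Let $b=\lceil\sqrt m\,\rceil$, and let $B(x)$ consist of the first $b$ arcs scanned when computing the code of $x$. All sets $B(x)$ are found in time $\Oh(mb)$. Greedily choose a set $H$ of arcs that meets every $B(x)$. Some arc always lies in at least a fraction $b/m$ of the sets not yet met. So $|H|=\Oh(\sqrt m\log m)$, and maintaining a counter for each arc gives time $\Oh(mb+m|H|)$. Pick any vertex $x_0$, and compute the codes of the tails of the arcs in $H\cup B(x_0)$.

Let $\varphi\colon X\to X'$ be an isomorphism, and let $H'$ be the set chosen in $X'$. Then $\varphi(B(x_0))=B(\varphi(x_0))$ meets $H'$. Hence $\varphi$ maps a selected vertex of $X$ to a selected vertex of $X'$.
\end{proof}

\begin{theorem}\label{thm:det}
There are deterministic algorithms that, given $S$,
\begin{enumerate}
\item decide whether two given orbits are equivalent, and if so find an equivalence, in time $\Oh(\enc(S)\log n+n\log^2n)$;
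\item compute a classification in time $\Oh(N^{4/3}\log^2N)$;
\item compute a classification in time $\Oh(N)$, if invariant cycles are given.
\end{enumerate}
\end{theorem}
\begin{proof}
Part~(1) follows from Lemma~\ref{lem:pair}, after renaming the labels that occur.

For part~(2), call an orbit \emph{large} if its graph has more than $N^{2/3}$ arcs. There are at most $N^{1/3}$ large orbits. We compare any two of them that have equally many vertices and arcs, renaming their labels by sorting and applying Lemma~\ref{lem:pair}. This takes total time $\Oh(N^{1/3}\cdot N\log^2N)$. To the other orbits we apply Lemma~\ref{lem:roots}, in total time $\Oh(N^{4/3}\log N)$. We sort their codes and link the orbits of consecutive equal codes. A spanning forest of all equivalences found gives the classification.

For part~(3), add the arcs of $C_\Delta$ to $X_\Delta$ with one new label, common to all orbits. By invariance, this does not change the isomorphisms. Contract all graphs onto the vertex sets of their cycles with Lemma~\ref{lem:contract}. The added arcs now form a Hamiltonian cycle in each contracted graph, and they still share one label.

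Describe each vertex by listing its outgoing arcs in label order, recording for each arc its label and the distance along the cycle from its tail to its head. Sort all these lists and replace each by its rank among the distinct lists. Every orbit becomes a circular string, and two contracted graphs are isomorphic exactly when their strings agree up to rotation. Compute the least rotation of each string in linear time~\cite{Booth}, and sort the results. This gives the classes. Within a class, the starting points of the least rotations correspond under equivalences, so their codes give the numberings.
\end{proof}

\begin{corollary}\label{cor:scp}
Simultaneous conjugacy of two $d$-tuples of permutations of degree $n$ can be decided, and a conjugating permutation found if one exists,
\begin{enumerate}
\item by a Las Vegas algorithm in expected time $\Oh(dn\log n+n\log^{11}n)$;
\item deterministically in time $\Oh((dn)^{4/3}\log^2(dn))$;
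\item deterministically in time $\Oh(dn\log n+n\log^2n)$, if the tuples generate transitive groups.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $s_i$ act as $a_i$ on one copy of the domain and as $b_i$ on a second copy. The tuples are conjugate if and only if every class of equivalent orbits has equally many members in both copies. In that case, equivalences between paired orbits combine to a conjugating permutation. Now apply Theorems~\ref{thm:main} and~\ref{thm:det}.
\end{proof}

\section{Natural Symmetric Action}\label{sec:sym}

To detect elementary row interchangeability as in~\cite[Lemma~2]{ASS}, it remains to find the orbits with a natural symmetric action. Theorem~\ref{thm:expand} lets us do so without a source of random group elements. We first compute the orbits of a point stabilizer.

\begin{lemma}\label{lem:stab}
Let $k\ge1$ be fixed, $x\in\Omega$ and $M\ge\max\{M_0,n^{k+1}\}$. In time $\Oh(\enc(S)\log M+n\log^{11}M)$ we can compute $\Oh(\log M)$ generators of a subgroup $H\le\Gamma_x$ such that the following holds with probability at least $1-2/M$. The groups $H$ and $\Gamma_x$ have the same orbits on $\Omega^k$, and for every $y\in x^\Gamma$ the algorithm provides a word $u_y$ in $\Oh(\log M)$ stored elements of $\Gamma$ with $x^{u_y}=y$.
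\end{lemma}
\begin{proof}
Compute $A$ by Theorem~\ref{thm:expand}. Breadth-first search from $x$ gives a word $u_y$ of length at most $r$ for every $y$ that is reachable in $r$ steps. For a product $g$ of $r$ uniform letters, put $g'=g\,u_{x^g}^{-1}\in\Gamma_x$. Let $H$ be generated by $\lceil24\ln M\rceil$ independent copies of $g'$.

Suppose that $A$ mixes on $\Omega^{k+1}$. Then every $y\in x^\Gamma$ is reached. For $v\in\Omega^k$, the orbit of $(x,v)$ has size $|x^\Gamma|\,|v^{\Gamma_x}|$. So for $w\in v^{\Gamma_x}$,
\[
\Pr[v^{g'}=w]=\sum_{y\in x^\Gamma}\Pr\big[(x,v)^g=(x,w)^{u_y}\big]\ge\frac1{2|v^{\Gamma_x}|}.
\]
If $v$ lies in a set $O$ comprising at most half of $v^{\Gamma_x}$, then $v^{g'}\notin O$ with probability at least $1/4$. Now apply Lemma~\ref{lem:merge} to $\Gamma_x$.
\end{proof}

The next fact depends on the classification of finite simple groups. We use it only in Theorem~\ref{thm:sym}.

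\begin{fact}[see~\cite{Cameron}]\label{fact:six}
Every finite $6$-transitive permutation group contains the alternating group on its domain.
\end{fact}

\begin{theorem}\label{thm:sym}
For every constant $c>0$ there is an algorithm that lists orbits with a natural symmetric action in time $\Oh(\enc(S)\log n+n\log^{11}n)$. Every listed orbit has such an action, and the list is complete with probability at least $1-n^{-c}$.
\end{theorem}
\begin{proof}
Take $M=\max\{M_0,\lceil n^{c+6}\rceil\}$, and compute $\lceil24\ln M\rceil$ random subproducts of $S$. From the cycle notation we determine, in total time $\Oh(N)$, the orbits on which some generator is odd.

For such an orbit $\Delta$, let $H_0$ be generated by the restrictions of the subproducts to $\Delta$. Put $q=\min\{6,|\Delta|\}$ and choose distinct points $x_1,\dots,x_q\in\Delta$. For $1\le i<q$, obtain $H_i\le(H_{i-1})_{x_i}$ from Lemma~\ref{lem:stab} with $k=5$. We list $\Delta$ if $H_i$ is transitive on $\Delta\setminus\{x_1,\dots,x_i\}$ for all $0\le i<q$. This takes time $\Oh(|\Delta|\log^{11}n)$. We also list the fixed points.

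If $\Delta$ is listed by this test, then $\Gamma$ is $q$-transitive on $\Delta$ and induces an odd permutation there. So it induces $\Sym(\Delta)$. This is immediate for $|\Delta|\le6$, and follows from Fact~\ref{fact:six} otherwise.

Conversely, with probability at least $1-M^{-2}-10n/M\ge1-n^{-c}$, the subproducts preserve the orbits on $\Omega^6$ and all calls of Lemma~\ref{lem:stab} succeed. Two tuples $v,w$ lie in the same orbit of the stabilizer of a point $x$ exactly when $(x,v)$ and $(x,w)$ lie in the same orbit of the group. By induction, $H_i$ therefore has the same orbits on $\Delta^{6-i}$ as the pointwise stabilizer of $x_1,\dots,x_i$ in $\Gamma$. Hence every orbit with a natural symmetric action is listed.
\end{proof}

Lemma~\ref{lem:stab} also supplies the data needed by the block finding method of Sch\"onert and Seress~\cite{SS}. We include their argument in the form we need.

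\begin{corollary}\label{cor:blocks}
Let $\Gamma$ be transitive of degree $n\ge2$. A Monte Carlo algorithm finds a minimal block of size greater than one, and thereby decides primitivity, in time $\Oh(\enc(S)\log n+n\log^{11}n)$. The error probability is at most $n^{-c}$, for any fixed $c$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:stab} with $k=1$ and $M$ a sufficiently large power of $n$, and assume that it succeeds. For $y\ne x$, let $B(y)$ be the orbit of $x$ under $\langle H,u_y\rangle$. It is a union of orbits of $H$, and hence of $\Gamma_x$. So it is the orbit of $x$ under $\langle\Gamma_x,u_y\rangle$, which is the smallest block containing $x$ and $y$.

We maintain a partition of $\Omega\setminus\{x\}$, initially into singletons. Each class $Q$ has a representative $y_Q$ with $B(y_Q)\subseteq B(z)$ for all $z\in Q$. Take a smallest class $Q$, and explore $B(y_Q)$ from $x$ until a point outside $Q\cup\{x\}$ appears. This takes time $\Oh(|Q|\log n)$. If no such point appears, then $B(y_Q)$ is minimal. Otherwise the point $z$ lies in another class $Q'$, and $B(y_{Q'})\subseteq B(z)\subseteq B(y_Q)$. We then merge $Q$ into $Q'$ and keep $y_{Q'}$. Each point lies in the smaller class of a merge at most $\log n$ times, so the total time is $\Oh(n\log^2n)$.
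\end{proof}

\section{Conclusion and Future Work}

Equivalent orbits and natural symmetric actions can be found in randomized quasi-linear time for every permutation group. Neither invariant cycles, nor random group elements, nor the underlying graph need to be supplied.

Two gaps remain. First, for arbitrarily many orbits our deterministic bound is $\Oh(N^{4/3}\log^2N)$, and we do not know whether quasi-linear time is possible without randomness. The graph of a joint graph/group pair might help here. Second, we do not know whether linear time can be reached in general, even for two orbits.

The exponent $11$ and the constants in Algorithm~\ref{alg:expand} are far too large for an implementation. The output of Algorithm~\ref{alg:classify} is correct for any list $A$ of group elements, however, so a much shorter list could be tried first. It would be useful to know how few multiplications suffice in Theorem~\ref{thm:expand}.

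\end{document}
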